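\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm I}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ee}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Uniqueness and asymptotics to all orders of the evolutionary equilibrium in two habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equilibria of a phenotypically structured population subject to mutation, quadratic selection, local competition and migration between two habitats. Mirrahimi proved that their logarithmic transforms converge as the mutational parameter $\e$ vanishes, under a non-degeneracy condition, and computed the next terms formally. We show that for every $\e>0$ there is at most one equilibrium, and we give the exact condition for its existence. The proof relies on the FKG correlation inequality. We then remove the non-degeneracy condition: the logarithmic transforms always converge. At the threshold between monomorphism and dimorphism, their limit is not determined by the Hamilton-Jacobi equation and the evolutionary stable strategy, and we find the rule that selects it. Finally, we prove expansions of the equilibrium and of its moments to every order, except when the effective fitness has a quartic maximum, where expansions of this form are false.
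\end{abstract}

\section{Introduction}

Does the balance between selection, mutation and migration single out one phenotypic distribution, and how accurately can this distribution be computed? When mutations have small effects, the Hopf-Cole transformation leads to a Hamilton-Jacobi equation with constraint \cite{DJMP,PB}. This equation locates the dominant traits. However, it does not tell whether the equilibrium is unique for a given size of the mutations, it may itself have several solutions, and it comes with no error estimate.

We address these three points for the model of \cite{M17}:
\begin{equation}\label{main}
\begin{cases}
-\e^2 n_{\e,1}''=n_{\e,1}R_1(z,N_{\e,1})+m_2n_{\e,2}-m_1n_{\e,1},\\
-\e^2 n_{\e,2}''=n_{\e,2}R_2(z,N_{\e,2})+m_1n_{\e,1}-m_2n_{\e,2},\\
N_{\e,i}=\int_\R n_{\e,i}(z)\,dz,
\end{cases}
\end{equation}
where
$$
R_i(z,N)=r_i-g_i(z-\theta_i)^2-\kappa_iN,\qquad \theta_1=-\theta,\quad\theta_2=\theta.
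$$
Here $n_{\e,i}(z)$ is the density of the trait $z\in\R$ in habitat $i$. The constants $r_i$, $g_i$, $\kappa_i$ and $m_i$ measure growth, selection, competition and emigration. By an \emph{equilibrium} we mean a nonzero solution whose components are nonnegative and belong to $C^2\cap L^1$. Its Hopf-Cole transform is defined by
$$
n_{\e,i}=\frac1{\sqrt{2\pi\e}}\exp\Big(\frac{u_{\e,i}}\e\Big).
$$

The main theorem of \cite{M17} (Theorem 3.5 of the arXiv version), which builds on \cite{M13}, assumes $\max_i(r_i-m_i)>0$. It states that the equilibria converge to the unique evolutionary stable strategy (ESS), and that $u_{\e,i}$ converges along subsequences to a viscosity solution of
\begin{equation}\label{HJ}
-|u'|^2=W(z;N_1^*,N_2^*),\qquad \max_\R u=0,
\end{equation}
where $W$ is the effective fitness. The limit is identified, and the whole family is shown to converge, under a non-degeneracy condition which excludes the threshold between monomorphism and dimorphism. The correctors are computed formally, and they are the basis of the biological results of \cite{GM,MG}.

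Since then, persistence criteria in terms of a principal eigenvalue have been obtained for time-dependent versions of \eqref{main} \cite{HLR,AHPR}, and the Hamilton-Jacobi limit has been extended to a continuous space \cite{LM}. Guinet, Mirrahimi and Roquejoffre \cite{GMR} justified the first corrector for a time-dependent model with one habitat, under concavity assumptions which keep the population monomorphic. For one habitat, Lorenzi and Pouchol \cite{LP} used semiclassical analysis to decide between several fitness peaks. Uniqueness for small mutations was proved for a related epidemiological model in \cite{BDGR}. To our knowledge, for \eqref{main} itself, the uniqueness of the equilibrium, the limit at the threshold and the validity of the correctors have remained open.

\medskip\noindent{\bf Assumptions:}\\
Throughout, $\theta$, $g_i$, $\kappa_i$ and $m_i$ are positive and $r_i\in\R$. When we let $\e\to0$ we assume
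\begin{equation}\label{P}
\max_{z\in\R}W(z;0,0)>0.
\end{equation}
This is weaker than $\max_i(r_i-m_i)>0$. We will see that if \eqref{P} fails, there is no equilibrium for any $\e$.

\medskip\noindent{\bf The main elements of the method:}\\
An equilibrium is the ground state of a linear system, subject to a constraint on the masses of its two components. Uniqueness follows once we know that the ratio of these masses is monotone with respect to the difference between the death rates. To prove this, we write the ratio as a sum over the sequences of habitats visited by a lineage, we integrate out the trait, and we apply the FKG inequality \cite{FKG}. The same integration is used to turn the spin-boson model into an Ising model \cite{SD,HHS}, which corresponds here to $g_1=g_2$. The additional observation is that the lattice condition survives when $g_1\ne g_2$.

For small $\e$, we treat each maximum of $W$ as a potential well, in the spirit of \cite{HS,Si}. At the threshold, the mass in the second well is decided by a power series in $\e$. To cover the possibility that this series vanishes identically, we use an iteration with an exponentially small remainder, as in \cite{Ne}, and a Phragm\'en-Lindel\"of argument for complex $\e$. Arguments of this kind go back to the resonance problem at turning points \cite{Sib}.

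\medskip
Section \ref{sec:not} fixes the notation and Section \ref{sec:res} contains the statements. We prove uniqueness in Section \ref{sec:uniq}. Section \ref{sec:lim} treats the limit $\e\to0$ outside the critical regime. Section \ref{sec:one} studies a single well, Section \ref{sec:two} treats the critical regime, and Section \ref{sec:exp} proves the expansions.

\section{Some notions and notation}\label{sec:not}

\noindent{\bf Symmetric form:} We set $m=\sqrt{m_1m_2}$, $\phi_i=\sqrt{m_i}\,n_i$ and $s_i=\kappa_iN_i+m_i-r_i$. We write $N_i(s)$ for the inverse relation, and $s^0=(m_1-r_1,m_2-r_2)$ for the value of $s$ when the habitats are empty. Let
$$
a_i(z,s)=g_i(z-\theta_i)^2+s_i,\qquad
V(z,s)=\begin{pmatrix}a_1&-m\\-m&a_2\end{pmatrix},\qquad
L=-\e^2\frac{d^2}{dz^2}+V(z,s).
$$
Then \eqref{main} reads $L\phi=0$ and $\int\phi_i=\sqrt{m_i}N_i(s)$. In particular $\int\phi_2/\int\phi_1$ must equal
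$$
Q(s)=\frac{\sqrt{m_2}\,N_2(s)}{\sqrt{m_1}\,N_1(s)}.
$$
Where $N_1,N_2>0$, we have $\partial_1Q<0<\partial_2Q$. We denote by $\Lambda_\e(s)$ the lowest eigenvalue of $L$ in $L^2(\R)^2$, and by $\|\cdot\|$ the norm of this space.

\medskip\noindent{\bf Effective fitness:} Let $U(z,s)$ be the lowest eigenvalue of $V(z,s)$. The effective fitness of \cite{M17} is $W(z;N_1,N_2)=-U(z,s)$. The corresponding eigenvector is $(1,q)$, where $q(z,s)=(a_1-U)/m>0$. We set $\ee=(1,q)/\sqrt{1+q^2}$.

\medskip\noindent{\bf Evolutionary stable strategy:} We identify a strategy with its demographic equilibrium. An ESS is then a nonzero pair of finite nonnegative measures $n_i^*=\phi_i^*/\sqrt{m_i}$, with masses $N_i^*=N_i(s^*)$, such that
$$
U(\cdot,s^*)\ge0,\qquad V(\cdot,s^*)\phi^*=0.
$$
These measures are carried by $\Z=\{U(\cdot,s^*)=0\}$ and satisfy $\phi_2^*=q\phi_1^*$. There is exactly one ESS. This is due to \cite{M17}, and a short proof under \eqref{P} is given in Section \ref{sec:lim}.

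\medskip\noindent{\bf The four regimes:} The polynomial $\det V(\cdot,s^*)$ is nonnegative, has degree four and no cubic term, and its set of real zeros is $\Z$. Hence either its only real zero is a double one, or it equals $g_1g_2(z^2-\zeta^2)^2$ for some $\zeta\ge0$. In the second case, comparing coefficients gives
$$
\zeta^2=\theta^2-\frac{m^2}{4g_1g_2\theta^2},\qquad s^*=s^D:=(\theta^2-\zeta^2)(g_1,g_2).
$$
We then put $z_\I=-\zeta$ and $z_\II=\zeta$. The values of $q$ at these points are $q_\I=2g_1\theta(\theta-\zeta)/m$ and $q_\II=2g_1\theta(\theta+\zeta)/m$. There are thus four regimes.
\begin{itemize}
\item[(M)] \emph{Monomorphic:} $\Z$ consists of one double zero, which we also call $z_\I$.
\item[(D)] \emph{Dimorphic:} $\zeta>0$, $N_i(s^D)>0$ and $q_\I<Q(s^D)<q_\II$. Both $z_\I$ and $z_\II$ carry mass.
\item[(C)] \emph{Critical:} $\zeta>0$, $N_i(s^D)>0$ and $Q(s^D)\in\{q_\I,q_\II\}$. The set $\Z$ has two points and only one carries mass. After exchanging the habitats and changing $z$ into $-z$ if needed, we assume that $Q(s^D)=q_\I$, so that this point is $z_\I$.
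\item[(Q)] \emph{Quartic:} $\Z$ consists of the quadruple zero $z_\I=0$.
\end{itemize}
The non-degeneracy condition of \cite{M17} excludes (C) and (Q). Finally, we define
$$
d(x,y)=\Big|\int_x^y\sqrt{U(z,s^*)}\,dz\Big|,\qquad\text{and}\quad S=d(z_\I,z_\II)\ \text{ in (D) and (C)}.
$$

\section{The main results}\label{sec:res}

\subsection{Mutations of arbitrary size}

\begin{theorem}\label{th:uniq}
Let $\e>0$. If $\Lambda_\e(s^0)<0$, then \eqref{main} has exactly one equilibrium. Otherwise it has none.
\end{theorem}

No smallness or symmetry is required. The proof also applies to multidimensional traits, as we explain at the end of Section \ref{sec:uniq}.

\subsection{The zero order term}

\begin{theorem}\label{th:main}
Assume \eqref{P}. The equilibrium exists for all small $\e$, and the following holds as $\e\to0$.\\
(i) The pair $(n_{\e,1},n_{\e,2})$ converges weakly to the ESS, and $N_{\e,i}\to N_i^*$.\\
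(ii) In every regime, the whole families $u_{\e,1}$ and $u_{\e,2}$ converge locally uniformly to the same viscosity solution $u$ of \eqref{HJ}. In (M) and (Q) we have $u=-d(\cdot,z_\I)$. In (D) and (C) we have
\begin{equation}\label{uom}
u=\max\big(-d(\cdot,z_\I),\ \omega-d(\cdot,z_\II)\big),
\end{equation}
with $\omega=0$ in (D).\\
(iii) In (C), let $\sum_{j\ge1}\Gamma_j\e^j$ be the formal series defined in Subsection \ref{sec:Gam}. Then
$$
\omega=\begin{cases}
0&\text{if its first nonzero coefficient is positive,}\\
-S&\text{if its first nonzero coefficient is negative,}\\
-S/2&\text{if all its coefficients vanish.}
\end{cases}
$$
\end{theorem}

Apart from the weaker assumption \eqref{P}, part (i) and the regimes (M) and (D) of part (ii) are in \cite{M17}. Each $\Gamma_j$ is obtained from the parameters by a finite recursion. The first one is as follows.

\begin{prop}\label{pr:G1}
In (C), let $T_k=a_1(z_k,s^*)+a_2(z_k,s^*)$, $A=2\zeta\sqrt{g_1g_2/T_\I}$ and
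$$
\tau_1=-\sqrt{\frac{g_1}{g_2}}\,\frac{(\theta+\zeta)\sqrt{T_\I}-(\theta-\zeta)\sqrt{T_\II}}{4\theta^2},\qquad
\tau_2=-\sqrt{\frac{g_2}{g_1}}\,\frac{(\theta+\zeta)\sqrt{T_\II}-(\theta-\zeta)\sqrt{T_\I}}{4\theta^2}.
$$
Then
$$
\frac{\Gamma_1}{q_\I}=\frac{\tau_2}{\kappa_2N_2^*}-\frac{\tau_1}{\kappa_1N_1^*}
-\frac{\theta^2(\tau_1-\tau_2)}{\zeta^2T_\I}-\frac1A\Big(\frac1{\theta\zeta}+\frac{g_1-g_2}{T_\I}\Big).
$$
\end{prop}

Both signs occur. Take $g_1=g_2=1$, $\theta=5$, $m_1=m_2=40$, $r_2=44$, $\kappa_2=20$ and $r_1=24+2\kappa_1$. For every $\kappa_1>0$ we are in (C), with $\zeta=3$, $s^*=(16,16)$ and $(n_1^*,n_2^*)=(2\delta_{-3},\delta_{-3})$. Moreover,
$$
2\Gamma_1=\frac35\Big(\frac1{2\kappa_1}-\frac1{20}\Big)-\frac19 .
$$
Thus $u(3)=0$ if $\kappa_1=1$ and $u(3)=-S$ if $\kappa_1=10$, although the ESS and equation \eqref{HJ} are the same in both cases. The uniqueness argument of \cite{M17} rests on the equalities $\operatorname{supp}n_i^*=\{u=0\}=\{W=0\}$. The example shows that either of them can fail in (C). We do not know whether the third alternative in (iii) occurs for some parameters.

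\subsection{Higher order terms and moments}

If $u(z_k)=0$, let $\mathcal O_k$ be the largest open interval around $z_k$ which contains no other point of $\Z$ and on which $u=-d(\cdot,z_k)$. In (M), this is $\R$.

\begin{theorem}\label{th:exp}
Assume \eqref{P} and exclude the regime (Q).\\
(i) Let $u(z_k)=0$. There are real analytic functions $u_i^{(l)}$ on $\mathcal O_k$ such that, for every $K$ and locally uniformly in $\mathcal O_k$,
\begin{equation}\label{expu}
u_{\e,i}=u+j_k\,\e\log\e+\sum_{l=1}^K\e^lu_i^{(l)}+O(\e^{K+1}).
\end{equation}
Here $j_k=0$, except that in (C) with $\omega=0$, $j_\II$ is the index of the first nonzero $\Gamma_j$.\\
(ii) The sizes $N_{\e,i}$ and all the moments $\int z^ln_{\e,i}\,dz$ have asymptotic expansions to every order in integer powers of $\e$.\\
The coefficients satisfy the equations obtained by formal substitution in \eqref{main}.
\end{theorem}

In particular, this justifies the approximations of \cite[Sections 3.3--3.4]{M17}. For instance, in (M), with $A=-u''(z_\I)$, the mean, the variance and the skewness in habitat $i$ are respectively
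$$
z_\I+\e\Big(\frac{u'''(z_\I)}{2A^2}+\frac{(u_i^{(1)})'(z_\I)}A\Big)+O(\e^2),\qquad
\frac\e A+O(\e^2),\qquad \frac{u'''(z_\I)}{A^{3/2}}\sqrt\e+O(\e^{3/2}).
$$
The regime (Q) has to be excluded. There $u\sim-c|z|^3$ near $0$, so \eqref{expu} would make $N_{\e,i}$ of order $\e^{-1/6}$.

All our results concern equilibria. We do not prove stability for the time-dependent problem, which in nonlocal models does not follow from uniqueness \cite{LX}.

\section{Existence and uniqueness (the proof of Theorem \ref{th:uniq})}\label{sec:uniq}

In this section $\e$ is fixed. The operator $L$ is essentially self-adjoint on $C_c^\infty$, has compact resolvent, and its semigroup improves positivity. Hence $\Lambda_\e(s)$ is simple, with a positive eigenfunction $\phi^s$, and
$$
\partial_i\Lambda_\e=\|\phi_i^s\|^2/\|\phi^s\|^2>0,\qquad \Lambda_\e(s_1+t,s_2+t)=\Lambda_\e(s)+t.
$$
Let $\chi\ge0$, and let $\phi\ge0$ be a solution of $(L+\chi)\phi=\lambda\phi$ in $L^1$ or in $L^2$. Then $\Sigma=\phi_1+\phi_2$ satisfies $\e^2\Sigma''\ge\Sigma$ for $|z|\ge R$, where $R$ is uniform for bounded $(s,\lambda)$ and does not depend on $\e$. By convexity $\Sigma$ tends to $0$ at infinity, and the maximum principle gives
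\begin{equation}\label{tail}
\Sigma(z)\le\Sigma(x)e^{-|z-x|/\e}\qquad\text{for }|z|\ge|x|\ge R,\ xz>0.
\end{equation}
It follows that an equilibrium belongs to $L^2$. Being nonnegative, it is a multiple of $\phi^s$, and $\Lambda_\e(s)=0$. It also follows that
$$
\rho(s)=\int\phi_2^s\Big/\int\phi_1^s
$$
is continuous. This ratio depends only on $s_1-s_2$.

\subsection{Monotonicity of the ratio of the masses}

\begin{lemma}\label{lem:FKG}
The ratio $\rho$ is a nondecreasing function of $s_1-s_2$.
\end{lemma}

We will use the FKG inequality \cite{FKG}. Suppose that $w:\{0,1\}^n\to(0,\infty)$ satisfies
$$
w(\sigma\vee\sigma')\,w(\sigma\wedge\sigma')\ge w(\sigma)\,w(\sigma').
$$
Then any two nondecreasing functions have nonnegative covariance under the probability proportional to $w$. The hypothesis holds if $\log w$ has a smooth extension to $[0,1]^n$ whose mixed second derivatives are nonnegative.

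\begin{proof}
Fix $\eta,T>0$, and let $\delta=T/n$ and $\gamma(z)=e^{-\eta z^2}$. Let $J$ be the matrix which exchanges the two components. By the Trotter formula,
$$
f^n=\big(e^{-\delta\operatorname{diag}(a_1,a_2)}\,e^{\delta(\e^2\partial_z^2+mJ)}\big)^n(\gamma,\gamma)
\longrightarrow e^{-TL}(\gamma,\gamma)\quad\text{in }L^2.
$$
We write out the kernels, using $e^{\delta mJ}=\cosh(\delta m)+\sinh(\delta m)J$. We put $\sigma_k=0$ or $1$ according to whether the habitat at step $k$ is the first or the second. This gives
\begin{equation}\label{trot}
\frac{\int\gamma f_2^n}{\int\gamma(f_1^n+f_2^n)}=\mathbb E_w[\sigma_n],\qquad
w(\sigma)=e^{\delta(s_1-s_2)\sum_k\sigma_k}\,Z(\sigma)\prod_{k=1}^{n-1}(\tanh\delta m)^{\sigma_k+\sigma_{k+1}-2\sigma_k\sigma_{k+1}},
\end{equation}
where $Z(\sigma)=\int_{\R^{n+1}}e^{-H_\sigma(x)}dx$ and
$$
H_\sigma(x)=\eta x_0^2+\eta x_n^2+\sum_{k=1}^n\Big[\frac{(x_k-x_{k-1})^2}{4\e^2\delta}
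+\delta(1-\sigma_k)g_1(x_k+\theta)^2+\delta\sigma_kg_2(x_k-\theta)^2\Big].
$$
These formulas define $w$ on $[0,1]^n$. Since $\tanh\delta m<1$, the hypothesis of the FKG inequality only has to be checked for $Z$.

The probability $e^{-H_\sigma}dx/Z(\sigma)$ is Gaussian. Let $\bar x$ be its mean and $(C_{kl})$ its covariance matrix, and set $D(z)=g_1(z+\theta)^2-g_2(z-\theta)^2$. Since $H_\sigma$ is affine in $\sigma$ and $D$ is quadratic,
\begin{equation}\label{cov}
\frac1{\delta^2}\frac{\partial^2\log Z}{\partial\sigma_k\partial\sigma_l}
=\operatorname{Cov}\big(D(x_k),D(x_l)\big)
=D'(\bar x_k)D'(\bar x_l)\,C_{kl}+2(g_1-g_2)^2C_{kl}^2.
\end{equation}
The Hessian of $H_\sigma$ is positive definite with nonpositive off-diagonal entries, so its inverse $(C_{kl})$ has nonnegative entries. The mean $\bar x$ is the unique minimizer of $H_\sigma$. Projecting all the coordinates onto $[-\theta,\theta]$ increases no term of $H_\sigma$, so $\bar x_k\in[-\theta,\theta]$. On this interval,
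$$
D'(z)=2g_1(z+\theta)+2g_2(\theta-z)\ge0 .
$$
Hence \eqref{cov} is nonnegative, even though $D$ is not monotone on $\R$ when $g_1\ne g_2$.

The derivative of $\mathbb E_w[\sigma_n]$ with respect to $s_1-s_2$ is $\delta\operatorname{Cov}_w(\sigma_n,\sum_k\sigma_k)$, which is nonnegative by the FKG inequality. We now let $n\to\infty$, then $T\to\infty$, then $\eta\to0$. The quotient in \eqref{trot} tends to $\rho/(1+\rho)$, and the lemma follows.
\end{proof}

\subsection{Conclusion}

For $y\in\R$, the only point with $\Lambda_\e(s)=0$ and $s_1-s_2=y$ is $s(y)=(y,0)-\Lambda_\e(y,0)(1,1)$. Along this curve $N_1$ is strictly increasing and $N_2$ is strictly decreasing. Equilibria correspond bijectively to the zeros of
$$
G(y)=\sqrt{m_1}\,N_1(s(y))\,\rho(s(y))-\sqrt{m_2}\,N_2(s(y))
$$
in the open interval $\mathcal I$ on which $N_1$ and $N_2$ are both positive. If $\mathcal I$ is not empty, then $\Lambda_\e(s^0)<0$ by monotonicity. Conversely, if $\Lambda_\e(s^0)<0$, the point $s^0-\Lambda_\e(s^0)(1,1)$ shows that $\mathcal I$ is not empty.

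By Lemma \ref{lem:FKG}, $N_1\rho$ is positive and increasing on $\mathcal I$, so $G$ is strictly increasing. At the right end of $\mathcal I$, either $N_2\to0$, or $y\to+\infty$ and $N_1\to\infty$. In both cases $G$ becomes positive. At the left end, either $N_1\to0$ or $N_2\to\infty$, and $G$ becomes negative. Thus $G$ has exactly one zero. \qed

\medskip
The same proof works for $z\in\R^d$ and selection terms $g_i|z-\theta_i|^2$. With $\theta_{1,2}=(\mp\theta,0,\dots,0)$, the function $Z$ is a product of $d$ integrals of the above form, $d-1$ of which have $\theta=0$. In the proof of the exponential decay, the mean value inequality replaces convexity.

\section{The limit of small mutations (the proof of Theorem \ref{th:main}, first part)}\label{sec:lim}

\subsection{Convergence to the ESS}

We have $\Lambda_\e(s)\ge\min_zU(z,s)$. Test functions concentrated near a minimum point show that $\Lambda_\e(s)\to\min_zU(z,s)$ as $\e\to0$. The convergence is locally uniform, since the functions $\Lambda_\e$ are uniformly Lipschitz. By Theorem \ref{th:uniq}, the equilibrium therefore exists for small $\e$ if \eqref{P} holds, and never exists otherwise. We denote by $s_\e$ the corresponding value of $s$.

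Adding the equations in \eqref{main} and integrating gives
$$
\sum_i\Big(\kappa_iN_{\e,i}^2+g_i\int(z-\theta_i)^2n_{\e,i}\Big)=\sum_ir_iN_{\e,i}.
$$
The measures $n_{\e,i}$ are thus bounded and tight. Any limit point satisfies $V(\cdot,s)\phi=0$ and $\min U(\cdot,s)=0$. It is nonzero, since $\min U(\cdot,s^0)<0$. Hence it is an ESS.

Suppose that $s$ and $\tilde s=s+t$, with $t\neq0$, both correspond to an ESS. Let $z$ and $\tilde z$ be zeros of $U(\cdot,s)$ and $U(\cdot,\tilde s)$. We test $V(z,\tilde s)\ge0$ on the kernel of $V(z,s)$, and conversely, to find
$$
t_1+t_2\,q(z,s)^2\ \ge\ 0\ \ge\ t_1+t_2\,q(\tilde z,\tilde s)^2.
$$
This forces $t_1t_2<0$, and we may assume that $t_1>0>t_2$. Then $q(z,s)\le q(\tilde z,\tilde s)$. Since $Q(s)$ is an average of the numbers $q(z,s)$, and likewise for $\tilde s$, we get $Q(s)\le Q(\tilde s)$. This contradicts the monotonicity of $Q$. So $s^*$ is unique. When $\Z$ has two points, the weights are determined by the masses because $q_\I\ne q_\II$. This proves part (i).

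\subsection{Estimates on the exponential scale}

The next lemma adapts the argument of \cite{M13,M17} so that it also applies to auxiliary problems. For $0\le\chi\in C_c^\infty(\R)$, let $U_\chi=U(\cdot,s^*)+\chi$. Let $\Z_\chi$ be its zero set, and let $d_\chi(x,y)=|\int_x^y\sqrt{U_\chi}|$.

\begin{lemma}\label{lem:HJ}
Consider a sequence along which $\e\to0$, $s\to s^*$ and $\lambda\to0$. Let $\phi>0$ solve $(L+\chi)\phi=\lambda\phi$, with $\e\log\|\phi\|_{L^1}\to0$. Then $\e|\phi_i'|\le C\phi_i$ on compact sets. Along a subsequence, both functions $\e\log\phi_i$ converge locally uniformly to a viscosity solution $v$ of $-|v'|^2=-U_\chi$, and
$$
\max v=0,\qquad v(z)=\max_{x\in\Z_\chi}\big(v(x)-d_\chi(x,z)\big).
$$
\end{lemma}

\begin{proof}
For $\{i,j\}=\{1,2\}$, the function $p=\e\phi_i'/\phi_i$ satisfies
$$
\e p'+p^2=a_i+\chi-\lambda-m\phi_j/\phi_i\le C^2
$$
on any given compact interval. If $|p|>2C$ at some point, then $p$ blows up within a distance $O(\e)$ on one side. So $p$ is locally bounded, and $\phi_j/\phi_i$ varies by a bounded factor on intervals of length $\e$. Integrating the equation over such an interval shows that $\phi_j/\phi_i$ is locally bounded. With \eqref{tail} and Ascoli's theorem, we obtain a common limit $v$ with $\max v=0$ and $v\to-\infty$ at infinity.

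Let $\varphi$ be smooth and $\ee=\ee(z,s^*)$. Locally uniformly,
$$
(L+\chi-\lambda)(e^{\varphi/\e}\ee)=e^{\varphi/\e}\big((U_\chi-\varphi'^2)\ee+o(1)\big).
$$
Since the system is cooperative, the $i$th component of the left side is nonpositive where $\phi_i/(\ee_ie^{\varphi/\e})$ has a local maximum with respect to $z$ and both values of $i$. It is nonnegative at such a minimum. Hence $U_\chi\le\varphi'^2$ at local maxima of $v-\varphi$, and $U_\chi\ge\varphi'^2$ at local minima.

The second property gives $|v'|\le\sqrt{U_\chi}$ almost everywhere, so $v(z)\ge v(x)-d_\chi(x,z)$ for all $x,z$. Next, let $\varphi'$ have compact support and satisfy $|\varphi'|\le\gamma\sqrt{U_\chi}$ with $\gamma<1$. By the first property, $v-\varphi$ attains its maximum on $\Z_\chi$. Letting $\varphi$ approach $d_\chi(\cdot,z)$ locally uniformly gives the opposite inequality.
\end{proof}

We apply the lemma to the equilibrium, with $\chi=0$, noting that $u_{\e,i}=\e\log\phi_i+o(1)$. Every limit vanishes on the support of the ESS. This proves Theorem \ref{th:main}(ii) in (M), (Q) and (D). In (C), every limit has the form \eqref{uom} with $\omega=u(z_\II)\in[-S,0]$, and it remains to find $\omega$.

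\section{The problem with one well}\label{sec:one}

From now on we exclude (Q). Fix $z_k\in\Z$. For $s$ near $s^*$, the function $U(\cdot,s)$ has a nondegenerate local minimum $z_k(s)$ near $z_k$. We define the analytic functions
$$
E_k(s)=U(z_k(s),s),\qquad A_k(s)=\sqrt{\partial_z^2U(z_k(s),s)/2},\qquad q_k(s)=q(z_k(s),s).
$$
They satisfy
\begin{equation}\label{dE}
\nabla E_k=\frac{(1,q_k^2)}{1+q_k^2},\qquad \partial_1q_k=-\partial_2q_k\ge0.
\end{equation}
The first formula is first order perturbation theory. For the second, note that $q_k$ depends only on $s_1-s_2$, and that $E_k$ is concave, being a minimum of affine functions of $s$. Consequently, at $s^*$, the vector $\nu=(-q_\I^2,1)$ satisfies
\begin{equation}\label{nu}
\nabla E_\I\cdot\nu=0,\qquad \nabla(Q-q_\I)\cdot\nu>0,\qquad\text{and}\quad\nabla E_\II\cdot\nu>0\ \text{ in (D) and (C)}.
\end{equation}

\subsection{Approximate eigenfunctions}

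Let $J$ be a compact interval with $z_k$ in its interior and $J\cap\Z=\{z_k\}$. We look for functions $X=(p_1,p_2,\xi,b)$ and numbers $\lambda,\rho$ such that $Y=(X,\lambda,\rho)$ solves
\begin{equation}\label{ric}
\e X'=F(Y):=\Big(a_1-\lambda-m\xi-p_1^2,\ \ a_2-\lambda-\frac m\xi-p_2^2,\ \ \xi(p_2-p_1),\ \ \xi-\rho-p_1b\Big).
\end{equation}
The first three equations say that $\psi=(1,\xi)\exp(\frac1\e\int p_1)$ solves $L\psi=\lambda\psi$. The last one says that $\psi_2-\rho\psi_1=\e(b\psi_1)'$, and it serves to compute the ratio of the masses.

Let $p(z,s)$ be the analytic square root of $U-E_k$ whose slope at $z_k(s)$ is $-A_k$. For $\e=0$, a solution is
$$
Y_0=(p,p,q,b_0,E_k,q_k),\qquad b_0=(q-q_k)/p.
$$
Let $\Omega_t$ be the complex $t$-neighborhood of $J$. We choose $\delta>0$ and a complex ball $\mathcal B$ around $s^*$ so small that $|z_k(s)-z_k|<\delta/2$ and that, near the closure of $\Omega_{2\delta}\times\mathcal B$, the function $Y_0$ is holomorphic and $q$, $1+q^2$ and $p/(z-z_k(s))$ do not vanish.

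Let $\mathcal M=DF(Y_0)$. The equation $\mathcal M\dot Y=f$ is equivalent to
\begin{equation}\label{Minv}
\begin{gathered}
\dot\lambda+2p\dot p_1=G:=-\frac{f_1+q^2f_2+2pqf_3}{1+q^2},\qquad
\dot p_2=\dot p_1+\frac{f_3}q,\\
\dot\xi=-\frac{f_1+G}m,\qquad \dot\rho+p\dot b=\dot\xi-b_0\dot p_1-f_4.
\end{gathered}
\end{equation}
We find the constants $\dot\lambda$ and $\dot\rho$ by evaluating at $z_k(s)$, and then $\dot p_1$ and $\dot b$ by dividing by $p$. By the maximum modulus principle, $\mathcal M^{-1}$ is bounded for the sup norm on holomorphic functions in $\Omega_t$, uniformly in $t\in[\delta,2\delta]$ and $s\in\mathcal B$. We define
\begin{equation}\label{iter}
\mathcal E_j=\e X_j'-F(Y_j),\qquad Y_{j+1}=Y_j+\mathcal M^{-1}\mathcal E_j.
\end{equation}

\begin{lemma}\label{lem:iter}
There are $C,c_0>0$ such that, for every $K\ge1$, $Y_K$ is holomorphic for $z\in\Omega_\delta$, $s\in\mathcal B$ and complex $|\e|<c_0/K$, and satisfies there
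$$
|Y_K-Y_0|\le C|\e|,\qquad|Y_K-Y_1|\le CK|\e|^2,\qquad|\mathcal E_K|\le C|\e|\,(K|\e|/c_0)^K.
$$
One may decrease $c_0$ without changing $C$.
\end{lemma}

\begin{proof}
Let $\mu_j$ be the sup norm of $\mathcal E_j$ on $\Omega_{(2-j/K)\delta}$, so that $\mu_0\le C|\e|$. We have
$$
\mathcal E_{j+1}=\e(X_{j+1}-X_j)'-\big[F(Y_{j+1})-F(Y_j)-\mathcal M(Y_{j+1}-Y_j)\big].
$$
As long as $\sum_{l\le j}\mu_l$ is small, Cauchy's inequality and Taylor's formula give
$$
\mu_{j+1}\le C\Big(K|\e|+\sum_{l\le j}\mu_l\Big)\mu_j.
$$
By induction, $\mu_{j+1}\le C'K|\e|\mu_j\le\mu_j/2$ for $j<K$, provided that $K|\e|<c_0$ with $c_0$ small. The three bounds follow.
\end{proof}

We write $\lambda_K^k(s,\e)$ and $\rho_K^k(s,\e)$ for the last two components of $Y_K$. By \eqref{Minv}, the iterates do not depend on the choice of $J$, and $\lambda_1^k=E_k+\e A_k$. Since $Y_{K+1}-Y_K=O(\e^{K+1})$, the Taylor coefficient of order $j$ of $Y_K$ is the same for all $K\ge j$. Using the components of $Y_K$, we set
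$$
\psi_K=(1,\xi)\exp\Big(\frac1\e\int_{z_k(\Re s)}^zp_1\Big).
$$
Differentiating, and using Cauchy's inequality for $\mathcal E_K'$, we obtain on $J$
\begin{equation}\label{resid}
|(L-\lambda_K^k)\psi_K|+|\psi_{K,2}-\rho_K^k\psi_{K,1}-\e(b\psi_{K,1})'|\le C|\e|\,(K|\e|/c_0)^K|\psi_{K,1}|.
\end{equation}

\subsection{Comparison with an exact eigenfunction}

In (D) and (C) we fill the other well $z_{k'}$. We choose a smooth $\chi_k\ge0$ which is positive exactly where $d(\cdot,z_{k'})<S/8$, and we set $L^k=L+\chi_k$. In (M) we put $\chi_\I=0$ and, by convention, $S=1$. We take $J=\{d(\cdot,z_k)\le7S/8\}$, on which $\chi_k=0$. Let $\vartheta$ be a cut-off function supported in $J$ and equal to $1$ where $d(\cdot,z_k)\le3S/4$.

\begin{prop}\label{pr:one}
Let $\delta_0$ and $c_0$ be small enough. For all $\alpha\in(0,\pi/2)$ and $M>0$, there are $\e_0,C>0$ such that the following holds on
$$
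\mathcal D=\{(s,\e):\ |\Re s-s^*|<\delta_0,\ |\Im s|<M|\e|,\ 0<|\e|<\e_0,\ |\arg\e|<\alpha\}.
$$
The operator $L^k$ has an eigenpair $(\lambda^k,\psi^k)$ with $\int\psi_1^k=1$, such that $\lambda^k$ and $\rho^k=\int\psi_2^k$ are holomorphic. For $1\le K\le c_0/(2|\e|)$,
\begin{equation}\label{comp}
|\lambda^k-\lambda_K^k|+|\rho^k-\rho_K^k|+\Big\|\psi^k-\frac{\vartheta\psi_K}{\int\vartheta\psi_{K,1}}\Big\|_{L^1}\le C|\e|^{-3/2}\varrho_K,
\end{equation}
where $\varrho_K=|\e|(K|\e|/c_0)^K+e^{-\frac{2S}3\Re(1/\e)}$. For real $(s,\e)$, we have $\psi^k>0$, the eigenvalue $\lambda^k$ is simple, and the rest of the spectrum lies above $\lambda^k+\e/C$.
\end{prop}

\begin{proof}
We write $\e=he^{i\gamma}$ with $h=|\e|$, and we set $\bar s=\Re s$ and $x=z_k(\bar s)$.

(i) \emph{An energy estimate.} Let $P(z)$ be the orthogonal projector onto $\ee(z,\bar s)^\perp$. For $\delta_0$ small,
$$
V(z,\bar s)+\chi_k-E_k(\bar s)\ge c\big((z-x)^2+P(z)\big)\quad\text{on }\R.
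$$
Let $\lambda=E_k(\bar s)+O(h)$. Since $\cos\gamma\ge\cos\alpha$, taking the real part of $e^{-i\gamma}\langle(L^k-\lambda)f,f\rangle$ gives
\begin{equation}\label{energy}
h^2\|f'\|^2+\|(z-x)f\|^2+\|Pf\|^2\le C\big(h\|f\|^2+\|(L^k-\lambda)f\|\,\|f\|\big).
\end{equation}
In the same way, $\e^{-1}L^k$ is a holomorphic family of sectorial operators, of type (B) in the sense of \cite[Chapter VII]{Ka}. Its form domain $\{f\in H^1: zf\in L^2\}$ embeds compactly in $L^2$ and continuously in $L^1$.

(ii) \emph{The resolvent.} Consider a sequence with $h\to0$, $\lambda=E_k(s)+\e\ell$, $\ell$ bounded, $\|f\|=1$ and $\|(L^k-\lambda)f\|=o(h)$. We may assume that $\bar s$, $\gamma$ and $\ell$ converge. By \eqref{energy}, a subsequence of $h^{1/4}f(x+\sqrt hy)$ converges in $L^2$ to a function $\Phi(y)\ee$, with $\|\Phi\|=1$. We test the equation against $\varphi((z-x)/\sqrt h)\,\ee(z,\bar s)$, where $\varphi\in C_c^\infty$. By \eqref{dE}, the contribution of $\Im s$ cancels that of $E_k(s)-E_k(\bar s)$ in the limit, and we obtain
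$$
-e^{2i\gamma}\Phi''+A_k^2y^2\Phi=e^{i\gamma}\ell\,\Phi.
$$
A rotation of $y$ through the angle $\gamma/2$ turns this into the equation of the real harmonic oscillator. Since $|\gamma/2|<\pi/4$, it preserves the decay of solutions. Hence $\ell\in\{A_k,3A_k,5A_k,\dots\}$.

For $\e_0$ small, it follows that $\|(L^k-\lambda)^{-1}\|\le C/h$ on the circle $|\lambda-\lambda_1^k|=A_k(s^*)h$. The associated spectral projector $\Pi$ is uniformly bounded and holomorphic. Its rank is constant on the connected set $\mathcal D$.

For real $(s,\e)$ we have $L^k\ge E_k$. The same compactness argument shows that every eigenvalue below $E_k+\frac52A_k\e$ equals $E_k+(A_k+o(1))\e$. There cannot be two orthogonal eigenfunctions for such eigenvalues, since both would converge to nonzero multiples of the same Gaussian. So the rank of $\Pi$ is at most one. If it is one, the assertions about real $(s,\e)$ follow.

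(iii) \emph{The comparison.} Let $f=\vartheta\psi_K$. By Lemma \ref{lem:iter}, uniformly in $K$,
$$
\psi_{K,1}(z)=\exp\Big(\frac1\e\int_x^zp(\cdot,\bar s)+O(|z-x|)\Big).
$$
Hence $\|f\|$ is of order $h^{1/4}$, while $\|f\|_{L^1}$ and $|\int f_1|$ are of order $h^{1/2}$. For $\delta_0$ small, the integral in the exponent is at most $-2S/3$ on the support of $\vartheta'$. Thus \eqref{resid} gives
$$
\|(L^k-\lambda_K^k)f\|+\Big|\int f_2-\rho_K^k\int f_1\Big|\le C\varrho_K.
$$
In the given range of $K$ we have $(Kh/c_0)^K\le h/c_0$, so $\varrho_K\le Ch^2$. By Lemma \ref{lem:iter}, we can choose $c_0$, independently of $\alpha$ and $M$, so that $|\lambda_K^k-\lambda_1^k|\le A_k(s^*)h/2$. We integrate over the circle the identity
$$
(\lambda-L^k)^{-1}f-\frac f{\lambda-\lambda_K^k}=\frac{(\lambda-L^k)^{-1}(L^k-\lambda_K^k)f}{\lambda-\lambda_K^k}
$$
and obtain $\|f-\Pi f\|\le C\varrho_K/h$. Applying \eqref{energy} to $f-\Pi f$ gives the same bound in $L^1$. In particular $\int(\Pi f)_1$ is of order $h^{1/2}$, and $\Pi$ has rank one. We set $\psi^k=\Pi f/\int(\Pi f)_1$. Since $(\lambda^k-\lambda_K^k)\Pi f=\Pi(L^k-\lambda_K^k)f$, the estimate \eqref{comp} follows.
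\end{proof}

For fixed $K$, the right side of \eqref{comp} is $O(|\e|^{K-1})$. We take $K=3$ and use Cauchy's inequality in $s$ on discs of radius $|\e|$, with a larger $M$. For $|\Re s-s^*|<\delta_0/2$, this yields
\begin{equation}\label{grad}
(\lambda^k,\rho^k)=(E_k,q_k)+O(\e),\qquad \nabla_s(\lambda^k,\rho^k)=\nabla_s(E_k,q_k)+O(\e).
\end{equation}

\section{Two wells (the end of the proof of Theorem \ref{th:main}, and Proposition \ref{pr:G1})}\label{sec:two}

In this section we are in (D) or (C).

\subsection{Splitting the equilibrium}

Let $\phi$ be the equilibrium, and evaluate $\lambda^k,\rho^k,\psi^k$ at $(s_\e,\e)$. We work along a subsequence for which $\e\log\phi_i$ converges to the function $u$ of \eqref{uom}, for some $\omega\in[-S,0]$. We write $x\lesssim y$ if $x\le e^{o(1)/\e}y$, and $x\approx y$ if $x\lesssim y\lesssim x$.

Lemma \ref{lem:HJ} gives $\e\log\psi_i^k\to-d_{\chi_k}(\cdot,z_k)$. Since $L\phi=0$,
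$$
\lambda^k\langle\phi,\psi^k\rangle=\langle\chi_k\phi,\psi^k\rangle.
$$
By \eqref{tail}, the exponential order of each integral is the maximum of $u-d_{\chi_k}(\cdot,z_k)$ on the support of its integrand. On $\R$, this maximum is $u(z_k)$, because $u\le u(z_k)+d(\cdot,z_k)$. On the support of $\chi_\I$, it is at most $-7S/8$. On the support of $\chi_\II$, it is at most $\max(-S,\omega-7S/4)=-S$, and this value is attained at the right endpoint. Therefore
\begin{equation}\label{lam}
0<\lambda^\I\lesssim e^{-7S/(8\e)},\qquad 0<\lambda^\II\approx e^{-(S+\omega)/\e}.
\end{equation}

Let $\eta_\I+\eta_\II=1$ be a smooth partition of unity with $\eta_k(z_k)=1$. We choose it so that $\eta_k'$ is supported in the part of $(z_\I,z_\II)$ where $2S/3\le d(\cdot,z_\I)\le3S/4$. On this set,
$$
u\le\omega':=\max(-2S/3,\ \omega-S/4).
$$
Since $\chi_k\eta_k=0$, we have $L^k(\eta_k\phi)=-\e^2(2\eta_k'\phi'+\eta_k''\phi)$, whose norm is $\lesssim e^{\omega'/\e}$. Let $f$ be the component of $\eta_k\phi$ orthogonal to $\psi^k$. The spectral gap and $\lambda^k>0$ give $\|f\|\le C\|L^kf\|/\e$. Moreover $\|zf\|^2\le C(\langle L^kf,f\rangle+\|f\|^2)$. With $\beta_k=\int\eta_k\phi_1$, we conclude that
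\begin{equation}\label{split}
\|\eta_k\phi-\beta_k\psi^k\|_{L^1}\lesssim e^{\omega'/\e}.
\end{equation}
The constraints on the masses become
\begin{equation}\label{mass}
\beta_\I+\beta_\II=\sqrt{m_1}N_{\e,1},\qquad
\Big|Q(s_\e)-\rho^\I-\frac{\rho^\II-\rho^\I}{\sqrt{m_1}N_{\e,1}}\,\beta_\II\Big|\lesssim e^{\omega'/\e}.
\end{equation}
Finally, the definition of $\beta_\II$ gives
\begin{equation}\label{beta}
e^{\omega/\e}\lesssim\beta_\II\lesssim e^{\max(\omega,-2S/3)/\e}.
\end{equation}

\subsection{The series $\Gamma$}\label{sec:Gam}

By \eqref{nu}, the map $(E_\I,E_\II)$ has an invertible differential at $s^*$, where it vanishes. We decrease $c_0$ if necessary. By Lemma \ref{lem:iter} and the contraction principle, the system $\lambda_K^\I=\lambda_K^\II=0$ then has a unique solution $\hat s_K(\e)$ near $s^*$. It is holomorphic for $|\e|<c_0/K$, and $|\hat s_K-s^*|\le C|\e|$ uniformly in $K$. We set
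$$
\Gamma^{(K)}(\e)=Q(\hat s_K(\e))-\rho_K^\I(\hat s_K(\e),\e).
$$
These functions are bounded uniformly in $K$. We define $\Gamma_j$ as the Taylor coefficient of order $j$ of $\Gamma^{(K)}$, which is the same for all $K\ge j$. Note that $\Gamma_0=Q(s^*)-q_\I$ vanishes in (C).

We repeat the construction with the exact eigenvalues, for $|\arg\e|<\alpha$. We have $|\lambda^k(s^*,\e)|\le2A_k(s^*)|\e|$ and \eqref{grad}. So, for $M$ large and $|\e|$ small, the system $\lambda^\I=\lambda^\II=0$ has a unique solution $\hat s(\e)$ in the ball $|s-s^*|<M|\e|$, which contains $\hat s_K(\e)$. This solution is holomorphic, and it is real for real $\e$. We set
$$
\Gamma(\e)=Q(\hat s(\e))-\rho^\I(\hat s(\e),\e).
$$
Applying \eqref{comp} at $\hat s_K$, and then \eqref{grad}, we find
\begin{equation}\label{GK}
|\hat s-\hat s_K|+|\Gamma-\Gamma^{(K)}|\le C|\e|^{-3/2}\varrho_K,\qquad1\le K\le c_0/(2|\e|).
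\end{equation}
In particular $\sum\Gamma_j\e^j$ is the asymptotic expansion of $\Gamma$. If this series vanishes, we need to know that $\Gamma$ is much smaller than $e^{-S/(2\e)}$. This is the reason for allowing complex $\e$.

\begin{lemma}\label{lem:flat}
If all the $\Gamma_j$ vanish, then $|\Gamma(\e)|\le C\e^{-2}e^{-2S/(3\e)}$ for small $\e>0$.
\end{lemma}

\begin{proof}
By the Schwarz lemma, $|\Gamma^{(K)}(\e)|\le C(K|\e|/c_0)^K$. We take $K=\lfloor c_0/(2|\e|)\rfloor$ in \eqref{GK}. For $|\arg\e|<\alpha$ and $|\e|$ small, this gives
$$
|\Gamma(\e)|\le C|\e|^{-3/2}\big(e^{-c_1/|\e|}+e^{-\frac{2S}3\Re(1/\e)}\big),\qquad c_1=\tfrac12c_0\log2.
$$
The constant $c_1$ does not depend on $\alpha$. We can therefore choose $\alpha'<\alpha<\pi/2$ such that $\frac{2S}3\cos\alpha'\le c_1$. For $t_0$ large, consider the function
$$
t\mapsto t^{-2}e^{2St/3}\,\Gamma(1/t)\qquad\text{on }\{|\arg t|\le\alpha',\ |t|\ge t_0\}.
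$$
It is holomorphic, of exponential type, and bounded on the boundary. The opening of the sector is less than $\pi$, so the function is bounded by the Phragm\'en-Lindel\"of principle.
\end{proof}

\subsection{Identification of $\omega$ in the critical regime}

Both $s_\e$ and $\hat s(\e)$ are real and tend to $s^*$. We apply \eqref{grad} on the segment between them. With \eqref{nu}, we get
$$
s_\e-\hat s=\Big(\frac\nu{\nabla E_\II\cdot\nu}+o(1)\Big)\lambda^\II+O(\lambda^\I),
$$
and then
$$
Q(s_\e)-\rho^\I=\Gamma(\e)+(C_1+o(1))\lambda^\II+O(\lambda^\I),\qquad C_1=\frac{\nabla(Q-q_\I)\cdot\nu}{\nabla E_\II\cdot\nu}>0.
$$
We insert this in \eqref{mass}. By \eqref{beta}, the error there is $O(e^{-3S/(5\e)})+o(\beta_\II)$. Using \eqref{lam} for $\lambda^\I$, we arrive at
\begin{equation}\label{bal}
\Gamma(\e)+(C_1+o(1))\lambda^\II=(C_2+o(1))\beta_\II+O(e^{-3S/(5\e)}),\qquad C_2=\frac{q_\II-q_\I}{\sqrt{m_1}N_1^*}>0.
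\end{equation}
Recall that $\lambda^\II$ and $\beta_\II$ are positive. There are three cases.
\begin{enumerate}
\item If the first nonzero coefficient $\Gamma_j$ is positive, then $\beta_\II\ge c\e^j$. By \eqref{beta}, $\omega=0$.
\item If it is negative, then $\lambda^\II\ge c\e^j$. By \eqref{lam}, $\omega=-S$.
\item If all the coefficients vanish, Lemma \ref{lem:flat} allows us to absorb $\Gamma$ in the last term of \eqref{bal}. If $\omega>-S/2$, then $\beta_\II$ is exponentially larger than all the other terms. If $\omega<-S/2$, the same is true of $\lambda^\II$. Both are impossible, so $\omega=-S/2$.
\end{enumerate}
In each case $\omega$ does not depend on the subsequence. This completes the proof of Theorem \ref{th:main}. \qed

\subsection{The computation of $\Gamma_1$}

Write $\hat s=s^*+\e\tau+O(\e^2)$. Since $\lambda_1^k=E_k+\e A_k$, we have $\nabla E_k\cdot\tau=-A_k$. At $s^*$,
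\begin{equation}\label{Ueq}
U\,(a_1+a_2-U)=g_1g_2(z^2-\zeta^2)^2,
\end{equation}
so $A_k=2\zeta\sqrt{g_1g_2/T_k}$. At $z=\mp\zeta$ we have $a_1=2g_1\theta(\theta\mp\zeta)$, $a_2=2g_2\theta(\theta\pm\zeta)$ and $q^2=a_1/a_2$. The equations for $\tau$ are thus $a_2\tau_1+a_1\tau_2=-A_kT_k$ at the two points. Their solution is the one in Proposition \ref{pr:G1}.

Now take $k=\I$ and $s=\hat s_K(\e)$ in \eqref{ric}. The terms $\dot Y$ of order $\e$ solve $\mathcal M\dot Y=X_0'-(\tau_1,\tau_2,0,0)$, with $\dot\lambda=0$. In \eqref{Minv} we then have
$$
G=-p'+\bar\tau-\frac{2pqq'}{1+q^2},\qquad\bar\tau=\frac{\tau_1+q^2\tau_2}{1+q^2}.
$$
In what follows all functions are evaluated at $z_\I$, and $T=T_\I$. From $a_1'=a_1/\theta$, $a_2'=-a_2/\theta$ and \eqref{Ueq}, we get
$$
q=\frac{a_1}m,\quad q'=\frac q\theta,\quad q''=\frac{2(g_1-A^2)}m,\quad
\frac{p''}A=\frac1\zeta+\frac{a_1-a_2}{\theta T},\quad\bar\tau'=\frac{2m^2(\tau_2-\tau_1)}{\theta T^2}.
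$$
Next, \eqref{Minv} and the definition of $b_0$ give
$$
\dot p_1=\frac{p''-\bar\tau'}{2A}-\frac{a_1}{\theta T},\qquad\dot\xi=\frac{A+\tau_1}m,\qquad
b_0=-\frac{q'}A,\qquad b_0'=-\frac{q''}{2A}-\frac{q'p''}{2A^2}.
$$
Since $\dot\rho=\dot\xi-b_0\dot p_1-b_0'$,
$$
\frac{\dot\rho}q=\frac{\tau_1}{a_1}+\frac{g_1}{Aa_1}+\frac1{\theta A}\Big(\frac1\zeta-\frac{a_2}{\theta T}\Big)+\frac{m^2(\tau_1-\tau_2)}{\theta^2A^2T^2}.
$$
We simplify this with the identities
$$
\tau_1=-A+\frac{a_1}T(\tau_1-\tau_2),\qquad\frac{m^2}{\theta^2A^2T}=\frac{\theta^2}{\zeta^2}-1,\qquad
\frac{g_1-A^2}{a_1}-\frac{a_2}{\theta^2T}=\frac{g_1-g_2}T,
$$
and obtain
$$
\frac{\dot\rho}q=\frac{\theta^2(\tau_1-\tau_2)}{\zeta^2T}+\frac1A\Big(\frac1{\theta\zeta}+\frac{g_1-g_2}T\Big).
$$
Since $\Gamma_1=\nabla Q\cdot\tau-\dot\rho$ and $Q(s^*)=q_\I$, Proposition \ref{pr:G1} follows. \qed

\section{The expansions (the proof of Theorem \ref{th:exp})}\label{sec:exp}

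We say that a quantity \emph{has an expansion} if it has an asymptotic expansion to every order in nonnegative integer powers of $\e$. In this section $K$ is large and fixed.

\subsection{The population sizes}

Suppose first that $u$ vanishes only at $z_\I$. Then $\lambda^\I$, $Q(s_\e)-\rho^\I$ and $\beta_\I-\sqrt{m_1}N_{\e,1}$ are exponentially small. In (C), this follows from \eqref{lam}, \eqref{mass} and \eqref{beta}. In (M) these quantities vanish, since $\phi=\beta_\I\psi^\I$ with $\beta_\I=\int\phi_1$. By \eqref{comp},
$$
(\lambda_K^\I,\ Q-\rho_K^\I)(s_\e,\e)=O(\e^{K-1}).
$$
This map is analytic near $(s^*,0)$ and vanishes there. By \eqref{nu}, its differential in $s$ is invertible. The implicit function theorem shows that $s_\e$ agrees with an analytic function of $\e$ up to $O(\e^{K-1})$.

Suppose next that $u$ vanishes at $z_\I$ and $z_\II$. By \eqref{lam} and \eqref{grad}, $s_\e-\hat s$ is exponentially small, and hence $s_\e=\hat s_K+O(\e^{K-1})$. By \eqref{mass}, up to an exponentially small error,
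$$
\beta_\II=\sqrt{m_1}N_{\e,1}\,\frac{\Gamma(\e)}{\rho^\II-\rho^\I}.
$$
Recall that $0<\Gamma_0<q_\II-q_\I$ in (D).

Since $K$ is arbitrary, in all cases $s_\e$ and $N_{\e,i}$ have expansions. Moreover, whenever $u(z_k)=0$, we have $\lambda_K^k(s_\e,\e)=O(\e^{K-1})$, and $\e^{-j_k}\beta_k$ has an expansion with a positive constant term.

\subsection{The densities}

Let $u(z_k)=0$, and let $[x_-,x_+]\subset\mathcal O_k$ contain $z_k$ in its interior. We apply Lemma \ref{lem:iter} on this interval, where $p(\cdot,s^*)=u'$. At $s=s_\e=s^*+O(\e)$, we set
$$
\Psi=\beta_k\,\psi_K\Big/\int\vartheta\psi_{K,1}.
$$
On $[x_-,x_+]$, the function $\Psi_i$ is of order $\e^{j_k-1/2}e^{u/\e}$, and
$$
\e\Psi_i'/\Psi_i=u'+O(\e),\qquad(L\Psi)_i=O(\e^{K-1})\Psi_i.
$$

We first compare $\phi$ and $\Psi$ near $z_k$. On a fixed neighborhood of $z_k$, \eqref{comp} and \eqref{split} give $\|\phi-\Psi\|_{L^1}=O(\e^{K-1})$. The equations then give $\|(\phi-\Psi)''\|_{L^1}=O(\e^{K-3})$, so $\phi-\Psi=O(\e^{K-3})$ uniformly. Let $w_i=\phi_i/\Psi_i$ and $K'=K-3-j_k$. For every fixed $M$,
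$$
w_i-1=O(\e^{K'})\qquad\text{for }|z-z_k|\le M\sqrt\e.
$$

We next extend this estimate. The pair $w$ solves
$$
(\mathcal Pw)_i:=-\e^2w_i''-2\e^2\frac{\Psi_i'}{\Psi_i}w_i'+m\frac{\Psi_j}{\Psi_i}(w_i-w_j)+\frac{(L\Psi)_i}{\Psi_i}w_i=0,\qquad\{i,j\}=\{1,2\}.
$$
The operator $\mathcal P$ is cooperative and has the positive solution $w$. It therefore satisfies the comparison principle on compact intervals. On $[z_k+M\sqrt\e,x_+]$ we have $u'\le-cM\sqrt\e$. We identify a scalar function with the pair having two equal components. For $M$ large and $\e$ small, we find on this interval
$$
\mathcal P(w-1)=O(\e^{K-1}),\qquad\mathcal P(1+z-z_k)\ge\e^{3/2},\qquad
\mathcal Pe^{-u/\e}=\big(u'^2+O(\e)\big)e^{-u/\e}\ge0.
$$
By Theorem \ref{th:main}, $w_i(x_+)\le e^{o(1)/\e}$. The comparison principle gives
$$
|w_i(z)-1|\le C\e^{K'}(1+z-z_k)+\exp\Big(\frac{u(x_+)-u(z)+o(1)}\e\Big).
$$
The last term is exponentially small away from $x_+$. The same argument applies to the left of $z_k$. Hence
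$$
\phi_i=\Psi_i\big(1+O(\e^{K'})\big)\qquad\text{locally uniformly in }\mathcal O_k.
$$

Finally, $Y_K$ is analytic and $s_\e$ has an expansion. So $e^{-u/\e}\psi_{K,i}$ has an expansion with analytic coefficients and a positive constant term. By Laplace's method, $\e^{-1/2}\int\vartheta\psi_{K,1}$ also has an expansion with a positive constant term. Since $u_{\e,i}=\e\log(\sqrt{2\pi\e/m_i}\,\phi_i)$ and $K$ is arbitrary, \eqref{expu} follows. The coefficients satisfy the formal equations because $\Psi$ solves the system to an arbitrarily high order.

For part (ii), Theorem \ref{th:main} and \eqref{tail} show that the complement of a neighborhood of $\{u=0\}$ gives an exponentially small contribution to each moment. Near each zero of $u$, we apply Laplace's method to \eqref{expu}. \qed

\begin{thebibliography}{99}

\bibitem{AHPR} M.~Alfaro, F.~Hamel, F.~Patout and L.~Roques. Adaptation in a heterogeneous environment II: To be three or not to be. arXiv:2210.01681.

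\bibitem{BDGR} J.-B. Burie, A.~Ducrot, Q.~Griette and Q.~Richard. Concentration estimates in a multi-host epidemiological model structured by phenotypic traits. arXiv:1910.09385.

\bibitem{DJMP} O.~Diekmann, P.-E. Jabin, S.~Mischler and B.~Perthame. The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach. {\em Theor. Popul. Biol.}, 67:257--271, 2005.

\bibitem{FKG} C.~M. Fortuin, P.~W. Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. {\em Comm. Math. Phys.}, 22:89--103, 1971.

\bibitem{GM} S.~Gandon and S.~Mirrahimi. A Hamilton-Jacobi method to describe the evolutionary equilibria in heterogeneous environments and with non-vanishing effects of mutations. {\em C. R. Math. Acad. Sci. Paris}, 355:155--160, 2017.

\bibitem{GMR} C.~Guinet, S.~Mirrahimi and J.-M. Roquejoffre. Concentration in selection-mutation models: error estimates and asymptotic expansions. arXiv:2511.12141.

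\bibitem{HLR} F.~Hamel, F.~Lavigne and L.~Roques. Adaptation in a heterogeneous environment. I: Persistence versus extinction. arXiv:2005.09869.

\bibitem{HHS} D.~Hasler, B.~Hinrichs and O.~Siebert. FKN formula and ground state energy for the spin boson model with external magnetic field. {\em Ann. Henri Poincar\'e}, 23:2819--2853, 2022.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the semi-classical limit I. {\em Comm. Partial Differential Equations}, 9:337--408, 1984.

\bibitem{Ka} T.~Kato. {\em Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{LM} A.~L\'eculier and S.~Mirrahimi. Adaptation to a heterogeneous patchy environment with nonlocal dispersion. arXiv:2103.09634.

\bibitem{LP} T.~Lorenzi and C.~Pouchol. Asymptotic analysis of selection-mutation models in the presence of multiple fitness peaks. {\em Nonlinearity}, 33:5791, 2020.

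\bibitem{LX} Y.~Lou and M.-Z. Xin. Stability and instability of the unique positive steady state for a nonlocal population equation. arXiv:2610.02620.

\bibitem{M13} S.~Mirrahimi. Adaptation and migration of a population between patches. {\em Discrete Contin. Dyn. Syst. Ser. B}, 18:753--768, 2013.

\bibitem{M17} S.~Mirrahimi. A Hamilton-Jacobi approach to characterize the evolutionary equilibria in heterogeneous environments. {\em Math. Models Methods Appl. Sci.}, 27:2425--2460, 2017. We follow the numbering of arXiv:1612.06193, December 2016.

\bibitem{MG} S.~Mirrahimi and S.~Gandon. Evolution of specialization in heterogeneous environments: equilibrium between selection, mutation and migration. {\em Genetics}, 214:479--491, 2020.

\bibitem{Ne} A.~I. Neishtadt. The separation of motions in systems with rapidly rotating phase. {\em J. Appl. Math. Mech.}, 48:133--139, 1984.

\bibitem{PB} B.~Perthame and G.~Barles. Dirac concentrations in Lotka-Volterra parabolic PDEs. {\em Indiana Univ. Math. J.}, 57:3275--3301, 2008.

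\bibitem{Sib} Y.~Sibuya. A theorem concerning uniform simplification at a transition point and the problem of resonance. {\em SIAM J. Math. Anal.}, 12:653--668, 1981.

\bibitem{Si} B.~Simon. Semiclassical analysis of low lying eigenvalues IV. The flea on the elephant. {\em J. Funct. Anal.}, 63:123--136, 1985.

\bibitem{SD} H.~Spohn and R.~D\"umcke. Quantum tunneling with dissipation and the Ising model over $\R$. {\em J. Stat. Phys.}, 41:389--423, 1985.

\end{thebibliography}
\end{document}
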